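\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\bv{\mathbf{v}}
\newcommand\ba{\mathbf{a}}
\newcommand\bz{\mathbf{z}}
\newcommand\eps{\varepsilon}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\title{Subquadratic functions take simultaneous prime values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the asymptotic of Green, Tao and Ziegler for prime values of linear forms persists for nonlinear functions of any order of growth less than two. As in the linear case, the number of variables is independent of the number of functions. For example, if $Q_1,\dots,Q_t$ are generic positive definite quadratic forms in $d\geq 3$ variables and $0<\gamma<d/(d+2)$, then the numbers $\lfloor Q_i(n)^\gamma\rfloor$ are simultaneously prime with the expected frequency, however large $t$ is. The main step is a generalised von Neumann theorem for arbitrary lattices, in which the coefficients of the linear forms are unrestricted.

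There are two further applications. We count the prime points close to a dilated surface of any codimension, and we prove the Bateman--Horn asymptotic for arbitrarily many polynomials which are linear in a common block of variables, under a condition on pairs of them.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{A remark on inputs.} The deep facts about primes used in this paper are known Gowers norm estimates, which are collected in Theorem \ref{inputs}. Apart from these and van der Corput's second derivative test, the proof of the main theorem is self-contained.

Green and Tao proved that the M\"obius function is orthogonal to nilsequences \cite{gt-mobius} in order to count simultaneous prime values. Together with \cite{gt-linear} and \cite{gtz}, their theorem gives an asymptotic for the number of $n\in\Z^d$ in a large box at which affine-linear forms $\psi_1(n),\dots,\psi_t(n)$ are all prime, provided that no two of the forms have proportional linear parts. The striking feature of this result is that $t$ is unrelated to $d$. Our purpose is to show that this feature does not depend on linearity.

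The classical methods for nonlinear functions do not have it. Piatetski-Shapiro \cite{ps} found primes of the form $\lfloor n^c\rfloor$ for $c$ slightly larger than $1$, and the circle method detects prime values of polynomials in many variables \cite{birch,ds}. To handle $t$ functions of degree $c$ in this way, however, one shows that their values are jointly equidistributed, and this requires $d>ct$ or thereabouts.

Higher order Fourier analysis has gone beyond linear forms with fixed integer coefficients in several directions. Bienvenu \cite{bienvenu} allowed coefficients of polylogarithmic size, and Shao and Ter\"av\"ainen \cite{st} worked in progressions of large modulus. Walker \cite{walker} treated linear inequalities with algebraic coefficients; his theorem is the closest predecessor of our Theorem \ref{surface}. Tao and Ziegler \cite{tz} treated polynomial progressions, in which all the polynomials share a free additive variable. Achenjang and Woo \cite{aw} consider linear forms together with one quadratic form, and Shao and Sun \cite{ss} solve linear equations in Piatetski-Shapiro primes. The functions considered here need have no algebraic structure at all.

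Let $\cB\subset\R^d$ be a box, by which we mean a product of compact intervals of positive length. Let $t\geq2$, and let $\phi_1,\dots,\phi_t$ be positive $C^2$ functions on a neighbourhood of $\cB$. We shall use the following three conditions.
\begin{enumerate}
\item[(H1)] For $i\neq j$ and $x\in\cB$, the gradients $\nabla\phi_i(x)$ and $\nabla\phi_j(x)$ are linearly independent.
\item[(H2)] For $i\neq j$, $x\in\cB$ and every $u\neq0$ orthogonal to both of these gradients, the vectors $\nabla^2\phi_i(x)u$ and $\nabla^2\phi_j(x)u$ are linearly independent.
\item[(H3)] For every nonzero $k\in\Z^t$, the Hessian matrix of $k_1\phi_1+\dots+k_t\phi_t$ is nonzero almost everywhere on $\cB$.
\end{enumerate}
Say that an exponent $c$ is \emph{admissible} if either $0<c\leq1$ and (H1) holds, or else $1<c<2d/(d+2)$ and both (H1) and (H2) hold. Put
\[ \psi_i(n):=N^c\phi_i(n/N). \]
If $\phi_i$ is homogeneous of degree $c$, this is just $\phi_i(n)$. We write $\E_{x\in A}$ for the average over a finite set $A$, and $\E_{n\in N\cB}$ for the average over $N\cB\cap\Z^d$. We set $\Lambda'(m):=\log|m|$ if $|m|$ is prime, and $\Lambda'(m):=0$ otherwise.

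\begin{theorem}[Main Theorem]\label{main}
Suppose that $c$ is admissible and that \textup{(H3)} holds. Then, as $N\to\infty$,
\[ \E_{n\in N\cB}\prod_{i=1}^t\Lambda'(\lfloor\psi_i(n)\rfloor)=1+o(1). \]
Moreover
\[ \E_{n\in N\cB}\,\mu(\lfloor\psi_1(n)\rfloor)\prod_{i=2}^t f_i(\lfloor\psi_i(n)\rfloor)=o(1), \]
uniformly over all functions $f_i:\Z\to\R$ with $|f_i|\leq1+\Lambda'$.
\end{theorem}

\noindent\textit{Remarks.} Every $c<2$ is allowed once $d>2c/(2-c)$, whatever the value of $t$, and two variables suffice when $c\leq1$. Condition (H1) is the nonlinear form of the finite complexity hypothesis of \cite{gt-linear}. Condition (H3) serves only to make the singular series equal to $1$; Proposition \ref{compare} reduces the problem to a local one without it. In \S\ref{quad-sec} we verify all three conditions for powers of quadratic forms.

The theorem stops short of degree two, so it does not give the Bateman--Horn conjecture for arbitrary systems of quadratic forms. We do obtain that conjecture for a class of polynomials of arbitrary degree in \S\ref{poly-sec}. Nothing here bears on problems of infinite complexity such as twin primes, and we claim no rate of convergence.

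\section{Reducing to a linear problem}\label{reduce-sec}

The plan is to replace each $\psi_i$ by its tangent plane on a small ball, on which $\psi_i$ moves through an interval of length a little less than $N^{c/2}$. The primes are known to be Gowers uniform in almost all such intervals. The difficulty is that the resulting linear forms have real coefficients of size $N^{c-1}$, which vary from ball to ball. In this section we state a result which ignores the coefficients altogether, and deduce Theorem \ref{main} from it. Linear approximation itself is a familiar device for Piatetski-Shapiro sequences; see for instance \cite{spiegelhofer}.

All functions on $\Z$ are real-valued. For an interval $I$ of integers and $s\geq2$, the Gowers norm $\|f\|_{U^s(I)}$ is the $2^s$-th root of the average of
\[ \prod_{\omega\in\{0,1\}^s}f(m+\omega\cdot h) \]
over those $(m,h)\in\Z^{s+1}$ for which all the points $m+\omega\cdot h$ lie in $I$. There are $\asymp_s|I|^{s+1}$ such pairs. Hence if $|f|\leq M$ on $I$ and $f$ vanishes at all but $\alpha|I|$ points of $I$, then
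\begin{equation}\label{sparse}
\|f\|_{U^s(I)}\ll_s M\alpha^{1/2^s}.
\end{equation}
Given $w$, put $W:=\prod_{p\leq w}p$ and $\Lambda_w(m):=\frac{W}{\varphi(W)}1_{(m,W)=1}$. We write $[X]:=\{1,\dots,\lfloor X\rfloor\}$ and $e(x):=e^{2\pi ix}$.

\begin{theorem}[Known uniformity estimates]\label{inputs}
Let $s\geq2$ and $\eta>0$. Suppose that $w$ is sufficiently large in terms of $s,\eta$, and that $X$ is sufficiently large in terms of $s,\eta,w$.
\begin{enumerate}
\item[(i)] We have $\|\Lambda'-\Lambda_w\|_{U^s([X])}\leq\eta$.
\item[(ii)] Let $Y$ be an integer with $X^{2/5}\leq Y\leq X^{1/2}$. For all but at most $\eta X$ integers $x\in[X,2X]$, both $\Lambda'-\Lambda_w$ and $\mu$ have norm at most $\eta$ in $U^s((x,x+Y])$.
\end{enumerate}
\end{theorem}

Part (i) is the outcome of \cite{gt-linear,gt-mobius,gtz}; see \cite{tt} for this formulation. For the primes, part (ii) is due to Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{mrstt}, who allow any exponent greater than $1/3$ in place of $2/5$. For $\mu$ it is due to Matom\"aki, Radziwi\l\l, Tao, Ter\"av\"ainen and Ziegler \cite{mrttz}. These papers use the von Mangoldt function, but the proper prime powers may be removed by \eqref{sparse}. It is essential for us that $1/3<1/2$.

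By a \emph{system} we mean a free abelian group $\Gamma$ of rank at most $D$, a norm $\|\cdot\|$ on $\Gamma\otimes\R$, and homomorphisms $\lambda_1,\dots,\lambda_t:\Gamma\to\Z$, where $t\geq2$. Write $B(r):=\{v\in\Gamma:\|v\|\leq r\}$ and $B:=B(1)$. For $L,K\geq1$, we call the system \emph{$(L,K)$-transverse} if
\begin{equation}\label{transverse}
|\lambda_i(v)|\leq L\|v\|
\quad\text{and}\quad
|B\cap\ker\lambda_i\cap\ker\lambda_j|\leq \frac{K|B|}{L^2}
\end{equation}
for all $v\in\Gamma$ and all $i\neq j$. Informally, each pair of forms spreads $B$ over a positive proportion of $[-L,L]^2$.

A \emph{cutoff} is a function $F:\Gamma\to[-1,1]$ which is supported on $B$ and satisfies $|F(v)-F(v')|\leq\|v-v'\|$. Given a cutoff and integers $x_1,\dots,x_t$, we set
\[ T(f_1,\dots,f_t):=\E_{v\in B}F(v)\prod_{i=1}^tf_i(x_i+\lambda_i(v)). \]
An interval $I$ of integers \emph{covers} $x_i$ if it contains $[x_i-L,x_i+L]\cap\Z$ and $|I|\leq10L$.

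\begin{proposition}[Generalised von Neumann theorem for lattices]\label{key}
Take an $(L,K)$-transverse system, a cutoff, integers $x_i$ with $|x_i|\leq L^4$, and functions $f_i$ with $|f_i|\leq1+\Lambda'+\Lambda_w$. Suppose that $L$ is sufficiently large in terms of $D,t,w$.
\begin{enumerate}
\item[(i)] We have $T(f_1,\dots,f_t)\ll_{D,t}K^{1/2}$.
\item[(ii)] For every $\eps>0$ there is $\eta=\eta(D,t,K,\eps)>0$ with the following property. If $\|f_i\|_{U^t(I)}\leq\eta$ for some $i$ and some interval $I$ covering $x_i$, and if $L$ is also sufficiently large in terms of $K$ and $\eps$, then $|T(f_1,\dots,f_t)|\leq\eps$.
\end{enumerate}
\end{proposition}

Note that $\eta$ does not depend on $w$. The proposition is proved in \S\ref{bounded-sec} and \S\ref{sieve-sec}, and we assume it for the rest of this section. Implied constants in this section may depend on $\cB$, $c$ and the $\phi_i$, and $N$ is always large.

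Let $c$ be admissible. Fix $\sigma\in(0,1/20]$ so small that $1-c/2-c\sigma>0$ and, if $c>1$, that $d(1-c/2-c\sigma)>c$. The latter is possible because $c<2d/(d+2)$. Put
\[ X:=N^c,\qquad L:=\lfloor X^{1/2-\sigma}\rfloor,\qquad H:=\frac{LN}{C_0X}, \]
where $C_0:=2\max_i\sup_{\cB}|\nabla\phi_i|$. Thus $H\asymp N^{1-c/2-c\sigma}$ tends to infinity, and $H^d\geq L^2$ if $c>1$. For $n\in N\cB$ write
\[ \theta_i=\theta_i(n):=\nabla\psi_i(n)=\frac XN\nabla\phi_i(n/N). \]

\begin{lemma}[Tangent planes are transverse on average]\label{count}
For $i\neq j$, let $Z_{ij}(n)$ be the number of $h\in\Z^d$ with $|h|\leq H$ and $|\theta_i\cdot h|,|\theta_j\cdot h|\leq3$. Then $\E_{n\in N\cB}Z_{ij}(n)\ll H^d/L^2$.
\end{lemma}

\begin{proof}
Put $\rho:=N/X$, so that $H^d/L^2\asymp\rho^2H^{d-2}$. The conditions on $h$ say that $\nabla\phi_i\cdot h$ and $\nabla\phi_j\cdot h$ are at most $3\rho$ in size.

Suppose first that $c\leq1$, so that $\rho\geq1$. By (H1) and compactness, at each point of $\cB$ some $2\times2$ minor of $(\nabla\phi_i,\nabla\phi_j)$ is $\gg1$ in size. Once the other $d-2$ coordinates of $h$ are fixed, the two corresponding to this minor lie in a set of diameter $O(\rho)$. Hence $Z_{ij}(n)\ll\rho^2H^{d-2}$ for every $n$.

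Now suppose that $c>1$, which forces $d\geq3$. For a unit vector $u$ let $\Phi_u:=(\nabla\phi_i\cdot u,\nabla\phi_j\cdot u)$. We claim that
\begin{equation}\label{sublevel}
\#\{n\in N\cB\cap\Z^d:|\Phi_u(n/N)|\leq\alpha\}\ll\alpha^2N^d
\end{equation}
uniformly in $u$ and in $\alpha\gg1/N$. Condition (H2) says that the derivative of $\Phi_u$ has rank two wherever $\Phi_u$ vanishes. By compactness we may therefore cover $\cB\times S^{d-1}$ by finitely many products of a box and a spherical cap, on each of which one of two things happens. The first is that $|\Phi_u|\gg1$, and then the bound is trivial. The second is that a fixed $2\times2$ block of the derivative stays so close to a fixed invertible matrix that $\Phi_u$ is uniformly bi-Lipschitz in the two corresponding variables. Fixing the other coordinates of $n$ then leaves $O(\alpha^2N^2)$ choices. This proves \eqref{sublevel}.

For $0<|h|\leq H$ we apply this with $u=h/|h|$ and $\alpha=6\rho/|h|$, noting that $\alpha\gg1/L\geq1/N$. We obtain
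\[ \E_{n\in N\cB}Z_{ij}(n)\ll1+\sum_{0<|h|\leq H}\frac{\rho^2}{|h|^2}\ll1+\rho^2H^{d-2}, \]
which suffices because $H^d\geq L^2$.
\end{proof}

For $f:\Z\to\R$ and compactly supported $\chi:\R\to\R$, define
\[ f^\chi(y):=\sum_{m\in\Z}f(m)\chi(y-m). \]
The choice $\chi=1_{[0,1)}$ gives $f(\lfloor y\rfloor)$. Given $\chi_1,\dots,\chi_t$, we write
\[ S(f_1,\dots,f_t):=\E_{n\in N\cB}\prod_{i=1}^tf_i^{\chi_i}(\psi_i(n)). \]

\begin{proposition}[Comparison with the local model]\label{compare}
Let $c$ be admissible, let $\chi_1,\dots,\chi_t$ be fixed Lipschitz functions supported in $[-2,2]$, and let $\eps>0$. Suppose that $w$ is sufficiently large, and that $N$ is sufficiently large in terms of $w$. Then $|S(f_1,\dots,f_t)|\leq\eps$ whenever $|f_i|\leq1+\Lambda'+\Lambda_w$ for all $i$ and one of the $f_i$ is $\mu$ or $\Lambda'-\Lambda_w$.
\end{proposition}

\begin{proof}
We allow implied constants to depend on the $\chi_i$. On the range that matters, each $f_i^{\chi_i}$ has size and Lipschitz constant $O(\log X)$. Let $\tau(h):=(1-|h|/H)_+$. Translating $n$ by $h$, where $|h|\leq H$, changes $S$ by $O(HN^{-1}\log^tX)=o(1)$. By Taylor's theorem,
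\[ \psi_i(n+h)=\psi_i(n)+\theta_i\cdot h+O(X^{-2\sigma}). \]
It follows that $S=\E_{n\in N\cB}S_n+o(1)$, where
\[ S_n:=\Big(\sum_h\tau(h)\Big)^{-1}\sum_h\tau(h)\prod_{i=1}^tf_i^{\chi_i}(\psi_i(n)+\theta_i\cdot h). \]

For each $n$ we form a system, with $\Gamma:=\Z^d\times\Z^t$, with $\lambda_i(h,m):=m_i$, and with
\[ \|(h,m)\|:=\max\Big(\frac{|h|}H,\ \max_i\frac{|m_i-\theta_i\cdot h|}3\Big). \]
Then $|B|\asymp H^d\asymp\sum_h\tau(h)$, and $|m_i|\leq(L/2+3)\|(h,m)\|$. So the system is $(L,K(n))$-transverse, where
\[ K(n):=1+7^t\frac{L^2}{|B|}\sum_{i\neq j}Z_{ij}(n). \]
By Lemma \ref{count} we have $\E_{n\in N\cB}K(n)\ll1$. Put $x_i:=\lfloor\psi_i(n)\rfloor$, so that $x_i\asymp X$ and $x_i\leq L^4$. The function
\[ (h,m)\mapsto\tau(h)\prod_{i=1}^t\chi_i(\psi_i(n)-x_i+\theta_i\cdot h-m_i) \]
is a bounded multiple of a cutoff, and for this cutoff $|S_n|\ll|T(f_1,\dots,f_t)|$. In particular $S_n\ll K(n)^{1/2}$ for every $n$, by Proposition \ref{key}(i).

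Let $K_0\geq1$ be large, and let $\eta\leq1/K_0$ be given by Proposition \ref{key}(ii) with parameters $K_0$ and $1/K_0$. Let $f_i$ be the function which equals $\mu$ or $\Lambda'-\Lambda_w$. Divide $\Z$ into blocks of $L$ consecutive integers, and call a block \emph{bad} if
\[ \|f_i\|_{U^t((x-2L,x+2L])}>\eta \]
for every $x$ in it. Apply Theorem \ref{inputs}(ii) on $O(1)$ dyadic ranges. For large $w$ and $N$, it shows that only $O(\eta X/L)$ of the blocks at height $\asymp X$ are bad.

Since $\nabla\phi_i$ does not vanish, $\cB$ splits into finitely many boxes on each of which one partial derivative of $\phi_i$ is bounded away from zero. As $LN/X\geq1$, the proportion of $n$ for which $x_i$ lies in a given block is therefore $O(L/X)$. Combining this with Markov's inequality, we see that for all but a proportion $O(1/K_0)$ of $n$ the block containing $x_i$ is not bad and $K(n)\leq K_0$.

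For these $n$ we have $S_n\ll1/K_0$, by Proposition \ref{key}(ii). By Cauchy--Schwarz, the other $n$ contribute
\[ \ll K_0^{-1/2}\big(\E_{n\in N\cB}K(n)\big)^{1/2}\ll K_0^{-1/2}. \]
Taking $K_0$ large in terms of $\eps$ completes the proof.
\end{proof}

The local model is evaluated using the following lemma.

\begin{lemma}\label{weyl}
Let $0<c<2$, and let $\phi$ be a real $C^2$ function near $\cB$ whose Hessian is nonzero almost everywhere on $\cB$. Then, for any $\alpha\in\R^d$,
\[ \E_{n\in N\cB}\,e(N^c\phi(n/N)+\alpha\cdot n)=o(1). \]
\end{lemma}

\begin{proof}
Apart from a set of arbitrarily small measure, $\cB$ is a finite union of non-overlapping boxes on each of which $|\partial_u^2\phi|\asymp1$, where $u$ is a standard basis vector or a sum of two of them. Split the sum over such a box into $O(N^{d-1})$ lines parallel to $u$. On each line the phase has second derivative of size $\asymp N^{c-2}$. Van der Corput's test \cite[Theorem 2.2]{gk} bounds the sum along the line by $O(N^{c/2}+N^{1-c/2})=o(N)$.
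\end{proof}

\begin{proof}[Proof that Proposition \ref{key} implies Theorem \ref{main}]
Take all the $\chi_i$ equal to a Lipschitz function $\chi$ supported in $[-2,2]$, and write $S_\chi$ for $S$. By (H3), Lemma \ref{weyl} and Weyl's criterion, the points $(\psi_1(n),\dots,\psi_t(n))$ equidistribute in $(\R/W\Z)^t$. The function $\Lambda_w^\chi$ is continuous and $W$-periodic, with mean $\int\chi$. Hence $S_\chi(\Lambda_w,\dots,\Lambda_w)\to(\int\chi)^t$ for every $w$. Proposition \ref{compare} lets us replace $\Lambda_w$ by $\Lambda'$ one factor at a time. The same argument applies to $1+\Lambda_w$, so
\[ S_\chi(\Lambda',\dots,\Lambda')\to\Big(\int\chi\Big)^t,\qquad
S_\chi(1+\Lambda',\dots,1+\Lambda')\to\Big(2\int\chi\Big)^t. \]

Choose such functions $\chi^\pm$ with $0\leq\chi^-\leq1_{[0,1)}\leq\chi^+$ and with $\int\chi^\pm$ as close to $1$ as we please. The first assertion of the theorem follows by positivity. The average in the second assertion differs from $S_{\chi^-}(\mu,f_2,\dots,f_t)$ by at most
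\[ S_{\chi^+}(1+\Lambda',\dots,1+\Lambda')-S_{\chi^-}(1+\Lambda',\dots,1+\Lambda'), \]
whose limit is as small as we please. Finally, $S_{\chi^-}(\mu,f_2,\dots,f_t)=o(1)$ by Proposition \ref{compare}.
\end{proof}

\section{The linear problem: bounded functions}\label{bounded-sec}

In this section and the next, implied constants may depend on $D$ and $t$. Fix an $(L,K)$-transverse system, a cutoff $F$ and integers $x_1,\dots,x_t$.

The generalised von Neumann theorem of \cite{gt-linear} removes $f_j$ by averaging along a single vector in $\ker\lambda_j$. When the coefficients are large, the other forms send the multiples of that vector to a very sparse progression, on which we know nothing. We average instead over a whole ball in $\ker\lambda_j$. Transversality makes the image of this ball dense.

We shall use one elementary fact repeatedly. Let $\Gamma'$ be a subgroup of $\Gamma$, let $v\in\Gamma$, and let $0<r\leq r'$. Then
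\begin{equation}\label{cover}
|(v+\Gamma')\cap B(r')|\leq(5r'/r)^D|\Gamma'\cap B(r)|.
\end{equation}
Indeed a ball of radius $r'$ is covered by at most $(5r'/r)^D$ balls of radius $r/2$, and two points of $v+\Gamma'$ in one of these differ by an element of $\Gamma'\cap B(r)$.

Let $0<\delta\leq1/t$. We introduce independent random elements $\bv\in\Gamma$ and $\ba_j^0,\ba_j^1\in\ker\lambda_j$, for $1\leq j\leq t$. The law of $\bv$ is proportional to $(1-\|v\|/3)_+$, and the laws of $\ba_j^0$ and $\ba_j^1$ are proportional to $(1-\|a\|/\delta)_+$.

\begin{lemma}\label{flat}
For $i\neq j$ and all $y,y'\in\Z$ we have
\begin{gather*}
\Prob(\lambda_i(\bv)=y,\ \lambda_j(\bv)=y')\ll K/L^2,\qquad \Prob(\lambda_i(\bv)=y)\ll K/L,\\
\Prob(\lambda_i(\ba_j^0)=y)\ll\delta^{-D}K/L.
\end{gather*}
The same bounds hold if $\bv$ is uniform on $B$ or on $B(3)$, and if $\ba_j^0$ is uniform on $\ker\lambda_j\cap B(\delta)$.
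\end{lemma}

\begin{proof}
By \eqref{transverse} and \eqref{cover}, each fibre of $(\lambda_i,\lambda_j)$ meets $B(3)$ in $O(K|B|/L^2)$ points. Each value of $\bv$ has probability $O(1/|B|)$, so the first bound follows. Summing over $|y'|\leq3L$ gives the second.

Some fibre of $\lambda_j$ contains at least $|B|/(2L+1)$ points of $B$. By \eqref{cover} it follows that $|\ker\lambda_j\cap B(\delta/2)|\gg\delta^D|B|/L$. Thus each value of $\ba_j^0$ has probability $O(\delta^{-D}L/|B|)$, and the third bound follows from the same count of fibres.
\end{proof}

For $\omega\in\{0,1\}^t$ and $f:\Z\to\R$ put
\[ \bz_\omega:=\bv+\sum_{j=1}^t\ba_j^{\omega_j},\qquad f[j,\omega]:=f(x_j+\lambda_j(\bz_\omega)). \]
The point of the construction is that $f[j,\omega]$ does not involve $\ba_j^0$ or $\ba_j^1$. Let $\Omega_r$ be the set of $\omega$ with $\omega_j=0$ for all $j>r$, and put
\[ \Pi_f:=\prod_{\omega\in\Omega_{t-1}}f[t,\omega]. \]
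We write $\ba$ for the tuple of all the $\ba_j^0,\ba_j^1$.

\begin{lemma}\label{box}
Let $f$ be supported on an interval $I$ covering $x_t$, and let $\beta,\beta'$ be real functions bounded by $1$. Then
\[ |\E\,\beta(\bv)\beta'(\ba)\Pi_f|\ll(K/\delta)^{O(1)}\|f\|_{U^t(I)}^{2^{t-1}}. \]
\end{lemma}

\begin{proof}
Put $g(y):=f(x_t+y)$. For $j<t$ let $Y_j^0,Y_j^1$ be the images of $\ba_j^0,\ba_j^1$ under $\lambda_t$. Let $Y_t^0,Y_t^1$ be the images of two independent copies $\bv^0,\bv^1$ of $\bv$. By Cauchy--Schwarz in $\ba$, the square of the left-hand side is at most
\[ \E\,\beta(\bv^0)\beta(\bv^1)\prod_{\omega\in\{0,1\}^t}g(Y_1^{\omega_1}+\dots+Y_t^{\omega_t}). \]
If any one pair $Y_j^0,Y_j^1$ is held fixed, then the average of the product over the other pairs is an average of squares, and so is nonnegative. We may therefore drop the factors $\beta$. For the same reason, the expression can only increase if the common law of a pair is replaced by a larger measure.

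Choose an integer $\ell\in[100L,101L]$. Since $g$ is supported in $[-10L,10L]$ and its arguments lie in $[-4L,4L]$, we may regard everything as taking place in $\Z/\ell\Z$. By Lemma \ref{flat}, each of the $t$ laws is at most $O(\delta^{-D}K/L)$ times counting measure on this group. Replacing them one at a time gives the bound
\[ \ll(\delta^{-D}K/L)^{2t}\,\ell^{t-1}\sum_{m,h_1,\dots,h_t\in\Z/\ell\Z}\ \prod_{\omega\in\{0,1\}^t}g(m+\omega\cdot h). \]
Each parallelepiped which contributes lifts uniquely to one in $[-10L,10L]$. The last sum is thus $\ll L^{t+1}\|f\|_{U^t(I)}^{2^t}$, and the lemma follows.
\end{proof}

We now relate $T$ to $\Pi_f$. Write $G(v):=\prod_if_i(x_i+\lambda_i(v))$, and let $a$ be any value of $\ba_1^0+\dots+\ba_t^0$, so that $\|a\|\leq t\delta\leq1$. Then
\[ \sum_vF(v)G(v)=\sum_vF(v+a)G(v+a), \]
and $|F(v+a)-F(v)|\leq t\delta\,1_{\|v+a\|\leq2}$. Also $\Prob(\bv=v)\gg1/|B|$ for $v\in B(2)$, by \eqref{cover}. Averaging over $a$, we conclude that
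\begin{equation}\label{shift}
|T(f_1,\dots,f_t)|\ll|J_0|+\delta\,\E|G(\bv)|,\qquad J_0:=\E\,\beta(\bv)\prod_{j=1}^tf_j[j,0],
\end{equation}
for some function $\beta$ with values $\pm1$.

Suppose that $|f_j|\leq\nu$ for all $j<t$. For $1\leq r\leq t-1$ define
\[ J_r:=\E\ \prod_{j>r}\prod_{\omega\in\Omega_r}f_j[j,\omega]\ \prod_{j\leq r}\prod_{\substack{\omega\in\Omega_r\\ \omega_j=0}}\nu[j,\omega]. \]
In $J_{r-1}$, the factors involving $f_r$ do not depend on $\ba_r^0$, and neither does $\beta(\bv)$ when $r=1$. Bounding these factors by the corresponding values of $\nu$ and applying Cauchy--Schwarz so as to duplicate $\ba_r^0$, we get
\begin{equation}\label{cs}
|J_{r-1}|^2\leq J_r\cdot\E\prod_{\omega\in\Omega_{r-1}}\nu[r,\omega]\qquad(1\leq r\leq t-1).
\end{equation}

\begin{proposition}[The bounded case]\label{bounded}
There is $C=C(D,t)\geq1$ with the following property. If $|f_j|\leq1$ for $j<t$, if $I$ covers $x_t$, and if $0<\delta\leq1/t$, then
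\[ |T(f_1,\dots,f_t)|\ll\delta K\,\E_{m\in I}|f_t(m)|+(K/\delta)^C\|f_t\|_{U^t(I)}. \]
\end{proposition}

\begin{proof}
We may replace $f_t$ by $f_t1_I$ without changing $T$. Take $\nu=1$. Then \eqref{cs} gives $|J_0|^{2^{t-1}}\leq J_{t-1}=\E\,\Pi_{f_t}$, to which Lemma \ref{box} applies. Lemma \ref{flat} gives $\E|G(\bv)|\ll K\,\E_{m\in I}|f_t(m)|$. Now use \eqref{shift}.
\end{proof}

\section{The linear problem: sieve weights}\label{sieve-sec}

To pass from bounded functions to the primes we need correlation estimates for a majorant. These are usually proved by counting lattice points in residue classes. That is not available here, since $B$ may be very thin in some directions. We shall deduce them from Proposition \ref{bounded} instead.

For a prime $p$, let $g_p(m):=-1$ if $p\mid m$ and $g_p(m):=1/(p-1)$ otherwise. For squarefree $q$ put $g_q:=\prod_{p\mid q}g_p$ and $d_3(q):=\prod_{p\mid q}3$. A \emph{sieve series of level $y$} is a function
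\[ \nu=\sum_{q\leq y}b_qg_q,\qquad|b_q|\leq d_3(q), \]
where $q$ runs over squarefree numbers and the $b_q$ are real. If $R$ is a power of two, we write $\nu_R$ for the part of this sum with $R\leq q<2R$, and $\nu_{<R}$ for the part with $q<R$. Similar splittings by denominator appear in \cite{kmtt}. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{sieve}
\textup{(i)} Let $\nu$ be a sieve series and let $k\geq2$ be an integer. There is $C_k$ such that, for every interval $I$ with $|I|\geq R^{C_k}$,
\[ \E_{m\in I}|\nu_R(m)|^k\ll_kR,\qquad\|\nu_R\|_{U^k(I)}^{2^k}\ll_kR^{-1/2}. \]

\textup{(ii)} The function $\Lambda_w$ is a sieve series of level $W$. For every $z\geq2$ there is a nonnegative sieve series of level $z^2$ which is at least $\log z$ at every integer with no prime factor up to $z$.
\end{lemma}

\begin{proposition}[Correlations of sieve series]\label{correlation}
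There are $\kappa,c_2>0$, depending only on $D$ and $t$, such that the following holds for any $(L,K)$-transverse system, any cutoff, any integers $x_i$ and any sieve series $\nu^{(1)},\dots,\nu^{(t)}$ of level $L^\kappa$. We have
\[ T(\nu^{(1)},\dots,\nu^{(t)})\ll K^{1/2}. \]
If any of the $\nu^{(i)}$ are replaced by their truncations $\nu^{(i)}_{<R_0}$, then this quantity changes by $O(K^{1/2}R_0^{-c_2})$.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_t\leq L^\kappa$ be powers of two with maximum $R$, and put $f_i:=\nu^{(i)}_{R_i}$. There are $O(\log^t2R)$ tuples with a given maximum, so it suffices to show that
\begin{equation}\label{piece}
T:=T(f_1,\dots,f_t)\ll K^{1/2}R^{-2c_2}.
\end{equation}
By symmetry we may assume that $R=R_t$. We shall use Lemma \ref{sieve}(i) for three values of $k$, all depending only on $D$ and $t$. We take $\kappa$ so small that it applies, for these values, to all intervals of length at least $L$.

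Let $\mathbf u$ be uniform on $B$ and let $k\geq2t$. By Lemmas \ref{flat} and \ref{sieve},
\begin{equation}\label{moment}
\E|f_i(x_i+\lambda_i(\mathbf u))|^k\ll_kKR.
\end{equation}
H\"older's inequality gives our first bound,
\begin{equation}\label{first}
T\ll_k(KR)^{t/k}.
\end{equation}

For a second bound, put $M:=(KR)^{4/k}$. By \eqref{moment}, the probability that one of the $t$ factors exceeds $M$ in size is $O_k((KR)^{-3})$. By H\"older's inequality again, replacing $f_j$ by $f_j1_{|f_j|\leq M}$ for all $j<t$ changes $T$ by $O_k((KR)^{t/k-3/2})=O_k(R^{-1})$. Proposition \ref{bounded} and Lemma \ref{sieve} now give
\[ T\ll_kR^{-1}+M^t\big(\delta KR^{1/k}+(K/\delta)^CR^{-c_0}\big),\qquad c_0:=2^{-t-1}. \]
Choose $\delta:=R^{-c_0/(2C)}/t$, and then choose $k$ large. We obtain
\begin{equation}\label{second}
T\ll K^{C_1}R^{-c_1}
\end{equation}
for some $C_1\geq1$ and $c_1>0$ depending only on $D$ and $t$.

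Finally take a weighted geometric mean of the two bounds, giving weight $1/(4C_1)$ to \eqref{second} and using a new value of $k$ in \eqref{first}. The result is
\[ T\ll_kK^{1/4+t/k}R^{t/k-c_1/(4C_1)}, \]
which implies \eqref{piece} if $k$ is large enough.
\end{proof}

We apply this to the forms produced by Cauchy--Schwarz, which are those of the linear forms condition of Conlon, Fox and Zhao \cite{cfz}. Let
\[ \Gamma^*:=\Gamma\times\prod_{j=1}^t(\ker\lambda_j)^2, \]
with norm equal to the maximum of $\|v\|/3$ and all the $\|a_j^0\|/\delta$, $\|a_j^1\|/\delta$. On $\Gamma^*$ consider the $t2^{t-1}$ forms
\[ \lambda_{i,\omega}:=\lambda_i\Big(v+\sum_{j}a_j^{\omega_j}\Big),\qquad1\leq i\leq t,\quad\omega\in\{0,1\}^t,\quad\omega_i=0. \]

\begin{lemma}\label{cube}
This system is $(4L,O_{K,\delta}(1))$-transverse. The density of the law of $(\bv,\ba)$ with respect to the uniform measure on its unit ball is a bounded multiple of a cutoff.
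\end{lemma}

\begin{proof}
The first condition in \eqref{transverse} holds because $t\delta\leq1$. For the second, choose a point uniformly from the unit ball, which is a product of balls, and consider two distinct forms $\lambda_{i,\omega}$ and $\lambda_{i',\omega'}$.

If $i\neq i'$, we condition on everything except $v$. Lemma \ref{flat} shows that both forms vanish with probability $O(K/L^2)$.

If $i=i'$, then $\omega_j\neq\omega'_j$ for some $j\neq i$. The difference of the two forms does not involve $v$, and by varying $a_j^0$ we see that it vanishes with probability $O(\delta^{-D}K/L)$. Given this, varying $v$ shows that $\lambda_{i,\omega}$ vanishes with probability $O(K/L)$.

For the last assertion, the density is a product of $2t+1$ tent functions divided by their means, and these means are $\gg1$ by \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\kappa\leq1/4$ be small enough for Proposition \ref{correlation} with parameters $(D,t)$, and also with parameters $((2t+1)D,t2^{t-1})$. Put $z:=L^{\kappa/2}$. Let $\nu$ be the mean of $1$, $\Lambda_w$ and the nonnegative series in Lemma \ref{sieve}(ii). Since $L$ is large in terms of $w$, this is a nonnegative sieve series of level $L^\kappa$.

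We may suppose that each $f_i$ is supported on an interval covering $x_i$, using the given interval in case (ii). Then $f_i\ll\log L$, and $|f_i(m)|\ll\nu(m)$ for $|m|>z$. Now set $f_i(m)$ equal to zero for $|m|\leq z$. By Lemma \ref{flat}, this changes $T$ by
\[ \ll(\log L)^t\min(1,Kz/L)\ll K^{1/2}L^{-1/4}, \]
and by \eqref{sparse} it changes the Gowers norms by $o(1)$ as $L\to\infty$. After dividing by a constant, we may therefore assume that $|f_i|\leq\nu$ for all $i$. Part (i) follows from Proposition \ref{correlation}, applied with the cutoff $|F|$.

For part (ii) we may assume that $\|f_t\|_{U^t(I)}\leq2\eta$. Dividing the norm on $\Gamma$ by $3$ gives a $(3L,O(K))$-transverse system, by Lemma \ref{flat}. So Proposition \ref{correlation} shows that $\E|G(\bv)|\ll K^{1/2}$. Fix $\delta$, in terms of $K$ and $\eps$, so that the second term in \eqref{shift} contributes at most $\eps/2$.

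By Lemma \ref{cube} and Proposition \ref{correlation}, in which some of the series are taken to be $1$, the averages of $\nu$ in \eqref{cs} are $O_{K,\delta}(1)$. Hence
\begin{equation}\label{almost}
|J_0|^{2^{t-1}}\ll_{K,\delta}\E\,\Pi_{f_t}V,\qquad V:=\prod_{j<t}\prod_{\substack{\omega\in\Omega_{t-1}\\ \omega_j=0}}\nu[j,\omega].
\end{equation}

It remains to remove the weight $V$. Let $V'$ be defined in the same way, with $\nu_{<R_0}$ in place of $\nu$. Since $\Pi_{f_t}$ does not involve $\ba_t^0$, Cauchy--Schwarz gives
\[ |\E\,\Pi_{f_t}(V-V')|^2\leq\big(\E\,\Pi_\nu\big)\cdot\E\Big(\Pi_\nu\,\big|\E_{\ba_t^0}(V-V')\big|^2\Big). \]
The first factor is $O_{K,\delta}(1)$. Expanding the square, with $\ba_t^1$ as the second copy of $\ba_t^0$, writes the second factor as a sum of four terms with signs $+,-,-,+$. Each term is an average over the system of Lemma \ref{cube}, in which every form carries either $\nu$ or $\nu_{<R_0}$. By Proposition \ref{correlation}, each is within $O_{K,\delta}(R_0^{-c_2})$ of the average in which every form carries $\nu_{<R_0}$. The four main terms cancel, and so
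\[ \E\,\Pi_{f_t}(V-V')\ll_{K,\delta}R_0^{-c_2/2}. \]

The weight $V'$ is $O_{R_0}(1)$, and it depends on $\bv$ only through its class modulo $R_0!\,\Gamma$. Splitting into these classes and applying Lemma \ref{box} to each, we get
\[ \E\,\Pi_{f_t}V'\ll_{K,\delta,R_0}\eta^{2^{t-1}}. \]
Choose $R_0$ large and then $\eta$ small, both in terms of $D,t,K,\eps$ only. Then \eqref{almost} and \eqref{shift} give $|T|\leq\eps$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.
\end{proof}

\section{Remarks on the exponent two}

It is worth recording where the numerology comes from; nothing in this section is used later. The tangent plane approximates $\psi_i$ to within $o(1)$ on a ball of radius $H$ a little less than $N^{1-c/2}$. On this ball each $\psi_i$ ranges over an interval of length $L$, which is about $N^{c/2}$.

Fourier analysis would ask the $H^d$ points of the ball to fill out a $t$-dimensional cube of side $L$. Proposition \ref{key} asks only that they fill out each two-dimensional projection of that cube. This is the condition $H^d\geq L^2$, which gives $c<2d/(d+2)$ and does not involve $t$.

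At $c=2$ the ball shrinks to a point. On any larger ball, a shift which preserves $\psi_j$ at one point fails to preserve it at the others, because of the quadratic term. So the present argument cannot reach general quadratic forms by taking more variables. It does apply to polynomials whose second derivatives vanish in a common block of directions, as we shall see in \S\ref{poly-sec}.

\section{On quadratic forms}\label{quad-sec}

\begin{theorem}[Piatetski-Shapiro values of quadratic forms]\label{quadratic}
Let $d\geq3$, $t\geq2$ and $0<\gamma<d/(d+2)$. Let $Q_i(x)=x^TA_ix$, $1\leq i\leq t$, be positive definite real quadratic forms in $d$ variables, with $A_i$ symmetric. Suppose that $A_i^{-1}A_j$ has $d$ distinct eigenvalues whenever $i\neq j$. Then there is a finite union of hyperplanes $\mathcal Z$ such that, for every box $\cB$ disjoint from $\mathcal Z$, the number of $n\in N\cB\cap\Z^d$ for which
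\[ \lfloor Q_1(n)^\gamma\rfloor,\dots,\lfloor Q_t(n)^\gamma\rfloor \]
are all prime is $(1+o(1))\vol(\cB)N^d/(2\gamma\log N)^t$.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ be the union of the hyperplanes $\{x:u^TA_ix=0\}$, where $i\neq j$ and $u$ is an eigenvector of $A_i^{-1}A_j$. We apply Theorem \ref{main} with $\phi_i=Q_i^\gamma$ and $c=2\gamma$. Each prime that occurs has logarithm $2\gamma\log N+O(1)$, so we need only check the hypotheses.

The gradient $\nabla\phi_i(x)$ is a nonzero multiple of $A_ix$. Thus (H1) can fail only if $x$ is an eigenvector of some $A_i^{-1}A_j$. Eigenvectors with distinct eigenvalues are $A_i$-orthogonal, so such an $x$ lies in $\mathcal Z$.

If $u^TA_ix=0$, then $\nabla^2\phi_i(x)u=2\gamma Q_i(x)^{\gamma-1}A_iu$. Thus (H2) can fail only for a vector $u$ with $u^TA_ix=0$ which is an eigenvector of $A_i^{-1}A_j$. Again this means that $x\in\mathcal Z$.

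Finally, suppose that the Hessian of $\sum_ik_iQ_i^\gamma$ vanishes on a set of positive measure. By analyticity this function is affine on $\R^d\setminus\{0\}$. On a generic line, the $Q_i$ restrict to positive quadratic polynomials $q_i$, no two of which are proportional. Their roots are non-real and simple, and no two of them share a root. Continue the identity analytically to a root of $q_i$. There $q_i^\gamma$ has unbounded derivative, since $0<\gamma<1$, while all the other terms are holomorphic. Hence $k_i=0$ for every $i$, which proves (H3).
\end{proof}

\section{Prime points near a surface}

When $c=1$ the variables themselves may be required to be prime. The next result solves $t-2$ simultaneous nonlinear inequalities in $t$ primes.

\begin{theorem}[Primes near a surface]\label{surface}
Let $\cB\subset(0,\infty)^2$ be a box and let $t\geq3$. Put $\phi_1(x,y)=x$ and $\phi_2(x,y)=y$, and let $\phi_3,\dots,\phi_t$ be positive $C^2$ functions near $\cB$. Suppose that $\phi_1,\dots,\phi_t$ satisfy \textup{(H1)} and that $\phi_3,\dots,\phi_t$ satisfy \textup{(H3)}. Fix $0<\eps\leq1$. Then the number of tuples of primes $(p_1,\dots,p_t)$ with $(p_1,p_2)\in N\cB$ and
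\[ |p_i-N\phi_i(p_1/N,p_2/N)|\leq\eps\qquad(3\leq i\leq t) \]
is $(1+o(1))(2\eps)^{t-2}\vol(\cB)N^2/\log^tN$.
\end{theorem}

\begin{proof}
Take $c=1$ and $\chi_1(y)=\chi_2(y)=(1-|y|)_+$, so that $f^{\chi_i}(\psi_i(n))=f(n_i)$ for $i=1,2$. Let the remaining $\chi_i$ all equal a Lipschitz function $\chi$ supported in $[-2,2]$. By Lemma \ref{weyl} and Weyl's criterion, the points $(n_1,n_2,\psi_3(n),\dots,\psi_t(n))$ equidistribute in $(\Z/W\Z)^2\times(\R/W\Z)^{t-2}$. Therefore
\[ S(\Lambda_w,\dots,\Lambda_w)\to\Big(\int\chi\Big)^{t-2} \]
for every $w$. By Proposition \ref{compare}, $S(\Lambda',\dots,\Lambda')$ has the same limit. Now approximate $1_{[-\eps,\eps]}$ from above and below by nonnegative $\chi$, and divide by $\log^tN$.
\end{proof}

For example, take the functions $(x^j+y^j)^{1/j}$, $2\leq j\leq J$, on a box which avoids the diagonal. Their gradients are proportional to $(x^{j-1},y^{j-1})$, which gives (H1). For (H3), set $y=1$ and let $j$ be the largest index occurring in an affine combination. That term alone has a branch point at $x=e^{\pi i/j}$, which is impossible. So for any $J$ and $\eps>0$ there are infinitely many pairs of primes $p,q$ such that all the numbers
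\[ (p^2+q^2)^{1/2},\ (p^3+q^3)^{1/3},\ \dots,\ (p^J+q^J)^{1/J} \]
lie within $\eps$ of a prime.

\section{Polynomials which are linear in a block of variables}\label{poly-sec}

Our last application involves no rounding. Let $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_{d'})$. Consider integer polynomials
\[ P_i(x,y)=A_i(x,y)+E_i(y),\qquad1\leq i\leq t, \]
of degree at most $k$, where $t\geq2$ and each $A_i$ is a linear form in $x$ with coefficients in $\Z[y]$. Define the local factors
\[ \beta_p:=\Big(\frac p{p-1}\Big)^t\,\E_{(x,y)\in(\Z/p\Z)^{d+d'}}1_{p\nmid P_1(x,y)\cdots P_t(x,y)}. \]

\begin{theorem}[A Bateman--Horn asymptotic]\label{bh}
Suppose that for all $i\neq j$ and $N\geq1$ we have
\begin{equation}\label{pairs}
\#\{(x,y)\in\Z^{d+d'}\cap[-N,N]^{d+d'}:A_i(x,y)=A_j(x,y)=0\}\ll N^{d+d'-2k}.
\end{equation}
Then $\beta_p=1+O(p^{-2})$, and
\[ \E_{(x,y)\in[N]^{d+d'}}\prod_{i=1}^t\Lambda'(P_i(x,y))=\prod_p\beta_p+o(1). \]
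\end{theorem}

\noindent\textit{Remarks.} Suppose that the $A_i$ are forms of degree $k\geq2$. Birch's theorem \cite{birch}, applied to two forms, gives \eqref{pairs} whenever the locus where $\nabla A_i$ and $\nabla A_j$ are linearly dependent has codimension greater than $3(k-1)2^k$ in $\C^{d+d'}$. This condition does not involve $t$.

For instance, let $A_i=x^TM_iy$, where the $M_i$ are invertible $d\times d$ integer matrices and each $M_i^{-1}M_j$, $i\neq j$, has distinct eigenvalues. The locus is then a finite union of two-dimensional planes. So the theorem applies to any number of such bilinear forms as soon as $d\geq8$.

\begin{proof}
We begin with the local factors. If two integer linear forms are $O(N^{k_1})$ and $O(N^{k_2})$ on $[N]^d$, then by the pigeonhole principle they have $\gg N^{d-k_1-k_2}$ common zeros in $[-N,N]^d$. Applying this for each $y$, we see from \eqref{pairs} that no $A_i$ vanishes, that no two are proportional, and that the coefficients of each $A_i$ have no nonconstant common factor. In particular the $P_i$ are irreducible over the rationals and pairwise non-proportional.

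Modulo $p$, the coefficients of $A_i$ therefore vanish simultaneously for a proportion $O(p^{-2})$ of $y$. Hence $P_i$ vanishes with probability $1/p+O(p^{-2})$. Any two of the $P_i$ vanish together with probability $O(p^{-2})$. By inclusion--exclusion, $\beta_p=1+O(p^{-2})$.

Now fix $y\in[N]^{d'}$. Take $\Gamma=\Z^d$ with norm $|x|_\infty/(2N)$, the forms $\lambda_i=A_i(\cdot,y)$, and the shifts $E_i(y)$. Let $L$ be a sufficiently large constant integer multiple of $N^k$. Then $|E_i(y)|\leq L$, and by \eqref{pairs} the system is $(L,K(y))$-transverse with $\E_yK(y)\ll1$.

The interval $I=(-3L,3L]$ covers every shift. By Theorem \ref{inputs}(i), evenness and the triangle inequality, $\|\Lambda'-\Lambda_w\|_{U^t(I)}$ is as small as we please when $w$, and then $N$, are large.

Let $F_0$ be a fixed Lipschitz function supported in $[-2,2]^d$, so that $F_0(x/N)$ is a bounded multiple of a cutoff. We use Proposition \ref{key}(ii) when $K(y)\leq K_0$ and Proposition \ref{key}(i) otherwise. The latter values of $y$ contribute
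\[ \ll\E_y1_{K(y)>K_0}K(y)^{1/2}\ll K_0^{-1/2}. \]
Replacing one factor at a time and letting $K_0$ grow, we conclude that
\[ \lim_{w\to\infty}\limsup_{N\to\infty}\Big|\E_{y\in[N]^{d'}}\frac1{N^d}\sum_xF_0(x/N)\Big(\prod_i\Lambda'(P_i)-\prod_i\Lambda_w(P_i)\Big)\Big|=0. \]
The function $\prod_i\Lambda_w(P_i(x,y))$ is periodic modulo $W$ with mean $\prod_{p\leq w}\beta_p$. Its contribution therefore tends to $\prod_{p\leq w}\beta_p\int F_0$ as $N\to\infty$. The theorem follows on letting $w\to\infty$ and approximating $1_{(0,1]^d}$ from above and below by $F_0$.
\end{proof}

\appendix
\section{Sieve series}\label{app}

Here we prove Lemma \ref{sieve}. The material is standard in substance. The function $g_q$ is a normalised Ramanujan sum, and part (ii) is the expansion of Selberg's sieve used by Ramar\'e and Ruzsa \cite{rr} and by Green and Tao \cite{gt-restriction}. We include the details because we need estimates which hold on every interval.

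\begin{proof}[Proof of Lemma \ref{sieve}\textup{(i)}]
We have $|g_q(m)|\leq(q,m)/\varphi(q)$. Summing according to the value $a=(q,m)$ and using the divisor bound gives
\[ |\nu_R(m)|\ll_kR^{1/(2k)}\,\#\{a<2R:a\mid m\}. \]
If $|I|\geq R^k$, then the $k$-th moment on $I$ of the last factor is at most
\[ \sum_{a_1,\dots,a_k<2R}\Big(\frac1{\operatorname{lcm}(a_1,\dots,a_k)}+\frac1{|I|}\Big)\ll_kR^{1/2}. \]
This proves the first estimate.

For the second, expand $\|\nu_R\|_{U^k(I)}^{2^k}$ as a sum over tuples $(q_\omega)_{\omega\in\{0,1\}^k}$. Let $r$ be the least common multiple of a tuple, so that $R\leq r\leq(2R)^{2^k}$. The function
\[ (m,h)\mapsto\prod_\omega g_{q_\omega}(m+\omega\cdot h) \]
is bounded by $1$ and is periodic modulo $r$. Its average over the polytope defining the Gowers norm differs from its mean over a period by $O_k(r/|I|)$. These errors total $O_k(R^{O_k(1)}/|I|)$, which is acceptable if $C_k$ is large.

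The mean over a period is the product, over primes $p\mid r$, of the means of
\[ \prod_{\omega:\,p\mid q_\omega}g_p(m+\omega\cdot h). \]
Now $g_p$ has mean zero, $|g_p|\leq1$, and $|g_p|$ has mean $2/p$. Also any two of the forms $m+\omega\cdot h$ are independent modulo $p$. So the factor at $p$ vanishes if only one $\omega$ occurs, and is at most $4/p^2$ in size otherwise. By the divisor bound, the tuples with a given $r$ contribute $O_k(r^{-3/2})$ in total, coefficients included. Summing over $r\geq R$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sieve}\textup{(ii)}]
First, $\Lambda_w=\prod_{p\leq w}(1+g_p)=\sum_{q\mid W}g_q$.

Next, with sums over squarefree $q$, put
\[ \Sigma:=\sum_{q\leq z}\frac1{\varphi(q)}\geq\log z,\qquad\nu:=\frac1\Sigma\Big(\sum_{q\leq z}g_q\Big)^2. \]
If $m$ has no prime factor up to $z$, then $g_q(m)=1/\varphi(q)$ for all $q\leq z$, and so $\nu(m)=\Sigma$.

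To expand $\nu$ we use the identity
\[ g_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,g_p. \]
It shows that $g_{q_1}g_{q_2}$ is a sum, over $r\mid(q_1,q_2)$, of multiples of $g_q$ with $q=\operatorname{lcm}(q_1,q_2)/r$, each coefficient being at most $1/\varphi(r)$ in size. Given $q$ and $r$, there are at most $d_3(q)$ possible pairs $(q_1,q_2)$, since each prime factor of $q$ divides $q_1$ only, $q_2$ only, or both. The coefficient of $g_q$ in $\nu$ is therefore at most
\[ \frac{d_3(q)}\Sigma\sum_{r\leq z}\frac{\mu^2(r)}{\varphi(r)}=d_3(q) \]
in size, and it vanishes for $q>z^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} N.~Achenjang and K.~Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem{bienvenu} P.-Y.~Bienvenu, \emph{A higher-dimensional Siegel--Walfisz theorem}, Acta Arith. \textbf{179} (2017).

\bibitem{birch} B.~J.~Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

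\bibitem{cfz} D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{ds} K.~Destagnol and E.~Sofos, \emph{Rational points and prime values of polynomials in moderately many variables}, Bull. Sci. Math. \textbf{156} (2019).

\bibitem{gk} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{gt-restriction} B.~Green and T.~Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{gt-linear} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{gt-mobius} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

\bibitem{gtz} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

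\bibitem{kmtt} B.~Krause, H.~Mousavi, T.~Tao and J.~Ter\"av\"ainen, \emph{Pointwise convergence of bilinear polynomial averages over the primes}, arXiv:2409.10510.

\bibitem{mrstt} K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals II. Almost all intervals}, arXiv:2411.05770.

\bibitem{mrttz} K.~Matom\"aki, M.~Radziwi\l\l, T.~Tao, J.~Ter\"av\"ainen and T.~Ziegler, \emph{Higher uniformity of bounded multiplicative functions in short intervals on average}, Ann. of Math. \textbf{197} (2023), 739--857.

\bibitem{ps} I.~I.~Piatetski-Shapiro, \emph{On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sbornik \textbf{33} (1953), 559--566.

\bibitem{rr} O.~Ramar\'e and I.~Z.~Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 559--581.

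\bibitem{ss} X.~Shao and Y.-C.~Sun, \emph{Linear equations in Piatetski-Shapiro primes}, arXiv:2605.18676.

\bibitem{st} X.~Shao and J.~Ter\"av\"ainen, \emph{The Bombieri--Vinogradov theorem for nilsequences}, Discrete Analysis (2021).

\bibitem{spiegelhofer} L.~Spiegelhofer, \emph{Piatetski-Shapiro sequences via Beatty sequences}, Acta Arith. \textbf{166} (2014).

\bibitem{tt} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{tz} T.~Tao and T.~Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi \textbf{6} (2018).

\bibitem{walker} A.~Walker, \emph{Linear inequalities in primes}, J. Anal. Math. \textbf{145} (2021).

\end{thebibliography}

\end{document}
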